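\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\DeclareMathOperator{\Imag}{Im}

\begin{document}
\title{Spaces of Geodesic Triangulations of Projective Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the real projective structures on a closed orientable surface of genus at least two whose spaces of geodesic triangulations are all contractible. If the structure is convex, every such space is homeomorphic to a Euclidean space. If it is not convex, some of these spaces are empty and others have arbitrarily many components. The convex case follows from a linear version of Tutte's embedding theorem in higher genus, in which the vertices are the coordinates of a Perron--Frobenius eigenvector. We also show that for every $n>0$, some Hopf torus has a space of geodesic triangulations with non-trivial $n$-th homotopy group.
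\end{abstract}

\maketitle

\section{Introduction}

This paper identifies the closed projective surfaces of genus at least two on which geodesic triangulations behave like diffeomorphisms. Connelly, Henderson, Ho, and Starbird \cite{CHHS} conjectured that on a surface of constant curvature, the geodesic triangulations of a fixed type form a space with the homotopy type of the identity component of the diffeomorphism group. In genus at least two, this group is contractible \cite{EE}. The definition of a geodesic triangulation uses straight lines but no lengths or angles, so the question can be asked for any real projective structure. We show that the answer is positive exactly for the convex structures.

A \textit{projective surface} $S$ is a surface with an atlas of charts in $\RP^2$ whose transition maps are projective. Our surfaces are connected and oriented, and they are closed unless a boundary is mentioned. A \textit{segment} or a \textit{triangle} in $S$ is a subset that a developing map carries homeomorphically onto a segment or a non-degenerate triangle in an affine chart. The surface is \textit{convex} if $S=\Omega/\Gamma$, where $\Omega$ is a convex domain in an affine chart and $\Gamma$ is a group of projective transformations. Hyperbolic surfaces are convex, by the Klein model. In genus $g\geq 2$, the projective structures form countably many cells of dimension $16g-16$. One of these cells consists of the convex structures, and it contains the $(6g-6)$-dimensional Teichm\"uller space \cite{Goldman, CG}.

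Let $T=(V,E,F)$ be a simplicial triangulation of $S$. Suppose a homeomorphism of $S$, homotopic to the identity, maps each face of $T$ onto a triangle and its edges onto the sides. Its restriction to the $1$-skeleton is called a \textit{geodesic triangulation} of type $T$. We parametrize the edges at constant speed in a fixed background metric, and write $X(S,T)$ for the set of these maps with the uniform topology. Our main result is the following.

\begin{theorem}\label{thm:main}
For a projective surface $S$ of genus at least two, the following are equivalent.
\begin{enumerate}
\item $S$ is convex.
\item $X(S,T)$ is non-empty for every $T$.
\item Every non-empty $X(S,T)$ is connected.
\item $X(S,T)$ is homeomorphic to $\R^{2|V|}$ for every $T$.
\end{enumerate}
If $S$ is not convex, the number of components of $X(S,T)$ is unbounded as $T$ varies.
\end{theorem}

The subject began with planar polygons, in the work of Cairns \cite{Cairns}. The basic positive result is the following.

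\begin{theorem}[Bloch, Connelly, and Henderson \cite{BCH}]
The geodesic triangulations of a fixed type of a convex polygon, with the boundary fixed, form a space homeomorphic to a Euclidean space.
\end{theorem}

Luo \cite{Luo} derived the contractibility of this space from Tutte's embedding theorem \cite{Tutte, FloaterOne}. He also constructed, for each $n>0$, a non-convex polygon for which the corresponding space has non-trivial $\pi_n$. On closed surfaces, the conjecture of \cite{CHHS} was proved for flat tori by Erickson and Lin \cite{EL} and by Luo, Wu, and Zhu \cite{LWZtorus}. The round sphere is treated in a recent preprint of Cerf \cite{Cerf}. In higher genus, Colin de Verdi\`ere \cite{CdV} and Hass and Scott \cite{HS} constructed geodesic triangulations by minimizing an energy, and the topology of the space of all of them is now known.

\begin{theorem}[Luo, Wu, and Zhu \cite{LWZ}; Luo, Rao, Wu, and Zhu \cite{LRWZ}]\label{thm:negative}
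For a closed orientable Riemannian surface of negative curvature, each space of geodesic triangulations is contractible, and in fact homeomorphic to a Euclidean space.
\end{theorem}

Thus the hyperbolic case of Theorem \ref{thm:main} is known. The other cases are not covered by Theorem \ref{thm:negative}. By Beltrami's theorem, the lines of a projective surface of genus at least two are the geodesics of a Riemannian metric only when the structure is hyperbolic. The Hilbert metric of a convex surface does not help directly either, since it has non-positive curvature in the sense of Busemann only when $\Omega$ is an ellipse \cite{KS}.

We replace curvature by positivity. Let $S=\Omega/\Gamma$ be convex, with $\Gamma\subset SL(3,\R)$, and let $C\subset\R^3$ be an open convex cone over $\Omega$. Choose a lift $\tilde\imath\in\Omega$ of each vertex $i$ of $T$. For a directed edge $(i,j)$, define $\gamma_{ij}\in\Gamma$ by the condition that the lift of this edge starting at $\tilde\imath$ ends at $\gamma_{ij}\tilde\jmath$. Write $N(i)$ for the set of neighbors of $i$.

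\begin{theorem}\label{thm:tutte}
Let $S$ be a convex projective surface of genus at least two. For any positive weights $w_{ij}$ on the directed edges of $T$, the eigenvalue problem
\begin{equation}\label{eq:eigen}
\sum_{j\in N(i)} w_{ij}\,\gamma_{ij}\,x_j=\lambda\, x_i,\qquad i\in V,
\end{equation}
has a solution with all $x_i\in C$, and this solution is unique up to a common positive factor of the $x_i$. The points $[x_i]\in\Omega$ are the vertices of a geodesic triangulation of type $T$. Every element of $X(S,T)$ arises in this way.
\end{theorem}

To our knowledge, Theorem \ref{thm:tutte} is new even for hyperbolic surfaces. There, the existing versions of Tutte's theorem \cite{CdV, HS, LWZ} require solving a non-linear system, and the morphing algorithm of Luo and Luo \cite{LL} does so by a gradient method. Equation \eqref{eq:eigen} asks for one eigenvector of a sparse $3|V|\times 3|V|$ matrix. Two earlier ideas are close to it. Weighted sums in the hyperboloid model appear as the $\cosh$-center of mass of Gaster, Loustau, and Monsaingeon \cite{GLM}. On the sphere, Lov\'asz \cite{Lovasz} obtained embeddings from the null space of a Colin de Verdi\`ere matrix.

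Our last result carries Luo's examples \cite{Luo} from polygons to closed surfaces. For a real number $\mu$ with $0<|\mu|<1$, the \textit{Hopf torus} $H_\mu$ is the quotient of $\R^2\setminus\{0\}$ by the map $z\mapsto\mu z$. It is a homogeneous projective surface.

\begin{theorem}\label{thm:hopf}
Let $n>0$ and $\mu=(-1)^n2^{-n-1}$. There is a triangulation $T$ of $H_\mu$, with $9n+15$ vertices of degree six, such that $X(H_\mu,T)$ has non-trivial $n$-th homotopy group.
\end{theorem}

For $n\geq2$, this space therefore has a component that is not homotopy equivalent to a torus, in contrast with the flat case.

\noindent\textbf{Organization of this paper.} Section 2 states the facts about projective surfaces that we use. Section 3 proves Theorem \ref{thm:tutte} and the convex case of Theorem \ref{thm:main}. Section 4 treats non-convex surfaces and proves Theorem \ref{thm:hopf}. Section 5 lists the questions left open.

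\section{Projective surfaces and their decomposition}

We regard developing maps as maps to the sphere of rays in $\R^3$, with holonomy in $SL(3,\R)$. A segment then develops onto the rays spanned by the convex combinations of two independent vectors.

\subsection{Convex surfaces}
The following facts go back to Kuiper and Benz\'ecri. See \cite[Section 3]{Goldman}.

\begin{theorem}\label{thm:convexfacts}
Let $S=\Omega/\Gamma$ be a convex projective surface of genus at least two.
\begin{enumerate}
\item $\Omega$ is bounded in some affine chart and is strictly convex. The group $\Gamma$ preserves the cone $C$ and the Hilbert metric of $\Omega$.
\item Each $\gamma\neq1$ in $\Gamma$ has eigenvalues $\lambda_1>\lambda_2>\lambda_3>0$, with eigenvectors $e_1,e_2,e_3$. The points $[e_1]$ and $[e_3]$ lie on $\partial\Omega$, and the tangent lines at these points meet at $[e_2]$.
\item Call the chord from $[e_1]$ to $[e_3]$ the axis of $\gamma$. Distinct axes have no common endpoint, and no point of $\partial\Omega$ is fixed by all of $\Gamma$.
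\end{enumerate}
\end{theorem}

A closed geodesic in a projective surface is \textit{principal} if its holonomy has eigenvalues $\lambda_1>\lambda_2>\lambda_3>0$ and it develops onto an open segment from $[e_1]$ to $[e_3]$. Gluing compact convex surfaces of negative Euler characteristic along principal boundary geodesics produces a convex surface \cite[Theorem 3.7]{Goldman}. In particular, a compact convex surface $M$ with $\chi(M)<0$ and principal geodesic boundary embeds in a closed convex surface, namely its double. The universal cover of $M$ is then a convex subset of the corresponding domain $\Omega$, bounded by disjoint axes.

\subsection{Non-convex surfaces}
A \textit{$\pi$-annulus} is the quotient of
$$\mathbf{H}=\{(x,y)\in\R^2: y\geq0\}\setminus\{0\}$$
by a map $(x,y)\mapsto(\alpha x,\beta y)$ with $0<\alpha<\beta<1$. The two halves of the $x$-axis give its two boundary curves, which are principal geodesics.

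\begin{theorem}[Choi \cite{Choi}; see also Choi and Goldman \cite{CG}]\label{thm:choi}
A non-convex projective surface of genus at least two can be cut along finitely many disjoint simple principal geodesics into $\pi$-annuli and compact convex surfaces of negative Euler characteristic. At least one $\pi$-annulus occurs.
\end{theorem}

By the gluing theorem, we may assume that every boundary curve of a convex piece is adjacent to a $\pi$-annulus. The $\pi$-annuli then form chains, and both ends of each chain are attached to convex pieces.

\subsection{Lifting a geodesic triangulation}
In genus at least two, $\pi_1(S)$ has trivial center. Each element of $X(S,T)$ therefore has a unique lift to the universal cover $\tilde S$ that commutes with the deck transformations. In this way every vertex of the lifted triangulation $\tilde T$ defines a continuous map $X(S,T)\to\tilde S$.

\section{Geodesic Triangulations of Convex Projective Surfaces}

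In this section $S=\Omega/\Gamma$ is convex of genus at least two, and $n=|V|$. Fix a linear function $\ell$ that is positive on $\overline C\setminus\{0\}$, and identify $\Omega$ with the bounded plane domain $C\cap\{\ell=1\}$. We regard $\tilde T$ as a topological triangulation of $\Omega$, with vertex set $\tilde V$. A \textit{placement} is a $\Gamma$-equivariant map $p:\tilde V\to\Omega$. The placements form the space $\Omega^n$.

\begin{lemma}\label{lem:orientation}
$X(S,T)$ is the open subset of $\Omega^n$ on which the triangle $p_ip_jp_k$ is positively oriented for every positively oriented face $ijk$. If all these triangles are non-degenerate and have the same orientation, then $p\in X(S,T)$.
\end{lemma}

\begin{proof}
A geodesic triangulation has positively oriented faces and is determined by its placement. Conversely, assume that the triangles are non-degenerate with a common orientation. Choose vectors $x_i\in C$ over the points $p_i$, equivariantly. Send the point of the face $ijk$ with barycentric coordinates $(t_i,t_j,t_k)$ to $[t_ix_i+t_jx_j+t_kx_k]$. This equivariant map descends to a map $S\to S$ homotopic to the identity. It is a branched covering, with branching possible only at the vertices. Its degree is one, so it is an orientation-preserving homeomorphism.
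\end{proof}

\begin{definition}
The \textit{space of weights} $W$ is the set of positive functions on the directed edges of $T$. We lift a weight $w\in W$ to $\tilde T$, and let it act on equivariant maps $x:\tilde V\to\R^3$ by
$$(A_wx)_i=\sum_{j\in N(i)}w_{ij}x_j .$$
\end{definition}

The equivariant maps form a vector space of dimension $3n$, and \eqref{eq:eigen} is the equation $A_wx=\lambda x$. Let $K\cong\overline C^{\,n}$ be the cone of maps with values in $\overline C$. Its interior consists of the maps with values in $C$. The next lemma is an instance of the Perron--Frobenius theorem for cones \cite{Birkhoff}, and we include the proof.

\begin{lemma}\label{lem:perron}
The operator $A_w$ has a unique eigenvector in $K$ up to scale. It lies in the interior of $K$, its eigenvalue is positive, and its ray depends continuously on $w$.
\end{lemma}

\begin{proof}
Set $B=\mathbf{1}+A_w$. We first show that for each non-zero $x\in K$, the vector $B^Nx$ is interior to $K$ when $N$ is large. Choose $i$ with $x_i\neq0$. By Theorem \ref{thm:convexfacts} and the freeness of the action on $\Omega$, there is $\gamma\in\Gamma$ such that $x_{\gamma i}=\gamma x_i$ is not proportional to $x_i$. Since $\Omega$ is strictly convex, every positive combination of $x_i$ and $x_{\gamma i}$ lies in $C$. Now $(B^Nx)_k$ is a positive combination of all the $x_j$ with $j$ at graph distance at most $N$ from $k$. So $(B^Nx)_k\in C$ for large $N$. There are finitely many orbits of vertices $k$, and the claim follows.

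The rays of $K$ form a closed ball, and $B$ maps this ball continuously to itself. Brouwer's theorem gives $x\in K\setminus\{0\}$ with $Bx=\kappa x$ and $\kappa>0$. By the claim, every such $x$ is interior. Then $A_wx=(\kappa-1)x$ is interior too, so $\kappa>1$.

Suppose that $y\in K\setminus\{0\}$ satisfies $By=\kappa'y$. After exchanging $x$ and $y$ if necessary, assume $\kappa\geq\kappa'$. Let $t>0$ be the largest number with $y-tx\in K$. If $y\neq tx$, then for large $N$ the vector
$$(\kappa')^{-N}B^N(y-tx)=y-t(\kappa/\kappa')^Nx$$
is interior to $K$. This contradicts the maximality of $t$. Hence $y=tx$. Continuity in $w$ follows from uniqueness and the compactness of the set of rays.
\end{proof}

Fix $w$, let $x$ be this eigenvector, and set $p_i=x_i/\ell(x_i)$. Dividing the equation $A_wx=\lambda x$ at $i$ by $\lambda\ell(x_i)$ gives
\begin{equation}\label{eq:mean}
p_i=\sum_{j\in N(i)}m_{ij}p_j,\qquad m_{ij}=\frac{w_{ij}\,\ell(x_j)}{\lambda\,\ell(x_i)}>0,\qquad\sum_{j\in N(i)}m_{ij}=1 .
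\end{equation}
So $p$ is a convex combination map of the infinite triangulation $\tilde T$. In Tutte's theorem the boundary vertices are fixed on a convex polygon. Here the curve $\partial\Omega$ plays the role of that polygon, through the following lemma.

\begin{lemma}\label{lem:halfplane}
Let $f$ be a non-constant affine function that vanishes at some point of $\Omega$. Then $P=\{i\in\tilde V: f(p_i)>0\}$ is infinite and spans a connected subgraph of $\tilde T$.
\end{lemma}

\begin{proof}
For a face $\sigma\subset\Omega$ of $\tilde T$, let $\hat\sigma$ be the union of $\sigma$ and the three points $p_i$, $i\in\sigma$. The sets $\hat\sigma$ fall into finitely many $\Gamma$-orbits. So their Hilbert diameters are bounded, and only finitely many of them meet a given compact subset of $\Omega$. If two sequences in $\Omega$ converge to distinct points, at least one of them on $\partial\Omega$, then their Hilbert distance tends to infinity by strict convexity. Therefore, for each $\epsilon>0$,
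\begin{equation}\label{eq:small}
\text{only finitely many }\hat\sigma\text{ have Euclidean diameter at least }\epsilon .
\end{equation}
In particular, the points $p_i$ accumulate at every point of $\partial\Omega$, and $P$ is infinite.

Let $i,i'\in P$ and $\delta=\min(f(p_i),f(p_{i'}))$. Consider the subgraph spanned by the vertices $j$ with $f(p_j)\geq\delta$, and its component $G$ containing $i$. This component is infinite. Otherwise $f(p_j)$ would attain a maximum on $G$, and by \eqref{eq:mean} the maximal value would spread to all neighbors and then to all of $\tilde V$. By \eqref{eq:small}, the vertices of $G$ accumulate at a point $\xi\in\partial\Omega$ with $f(\xi)\geq\delta$. The same holds for the component $G'$ containing $i'$.

Fix $o\in\Omega$, and for small $\eta>0$ set
$$U=\{o+t(\xi-o):\ \xi\in\partial\Omega,\ f(\xi)>\delta/2,\ 1-\eta<t<1\}.$$
The set $U$ is connected because $\Omega$ is convex, and it contains vertices of both $G$ and $G'$. Choose $\eta$ so small that $f>\delta/3$ on $U$, and that $U$ misses the finitely many faces $\sigma$ for which $f$ varies by at least $\delta/3$ on $\hat\sigma$. Then all vertices of the faces meeting $U$ belong to $P$. These faces have connected union, so they join $G$ to $G'$ within $P$.
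\end{proof}

With Lemma \ref{lem:halfplane} in hand, we can follow the classical argument for Tutte's theorem \cite{Tutte, FloaterOne}.

\begin{lemma}\label{lem:embedding}
The placement $p$ belongs to $X(S,T)$.
\end{lemma}

\begin{proof}
Let $f$ be a non-constant affine function vanishing at some $p_i$. Let $P$ and $Q$ be the sets of vertices where $f\circ p$ is positive and negative, and call the other vertices \textit{zero vertices}. By Lemma \ref{lem:halfplane}, both $P$ and $Q$ are infinite and connected.

We claim that every zero vertex has a neighbor in $P$ and a neighbor in $Q$. By \eqref{eq:mean}, a zero vertex that fails this has only zero vertices as neighbors. Suppose such vertices exist, and let $Y$ be a component of the subgraph they span. Each vertex outside $Y$ with a neighbor in $Y$ is a zero vertex adjacent to both $P$ and $Q$. These vertices separate $Y$ from $P$. The graph of a simplicial triangulation of the plane is $3$-connected, so there are at least three of them. Together with the connected sets $Y$, $P$, and $Q$, they give a $K_{3,3}$ minor in a planar graph. This proves the claim.

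Now let $ijk$ and $ijl$ be adjacent faces, and let $f$ be any non-constant affine function vanishing at $p_i$ and $p_j$. We show that $f(p_k)f(p_l)<0$. If not, we may assume that $f(p_k)\geq 0$ and $f(p_l)\geq0$. By the claim, $i$ and $j$ have neighbors in $Q$. So the edge $ij$ lies on a simple cycle whose other vertices are in $Q$. Neither $k$ nor $l$ is on this cycle, and the two faces lie on opposite sides of it. Hence one of the two vertices, say $k$, lies in the disk bounded by the cycle. Either $k$ or one of its neighbors is in $P$. Since $P$ is connected and disjoint from the cycle, all of $P$ lies in the disk. This is impossible, because the disk contains finitely many vertices.

It follows that $p_i\neq p_j$, since otherwise we could choose $f$ to vanish at $p_k$ as well. It also follows that $p_k$ and $p_l$ lie strictly on opposite sides of the line $p_ip_j$. So all triangles are non-degenerate and have the same orientation, and Lemma \ref{lem:orientation} applies.
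\end{proof}

\begin{definition}
The \textit{Tutte map} $\Psi:W\to X(S,T)$ sends $w$ to the placement given by the eigenvector of $A_w$ in $K$.
\end{definition}

By Lemmas \ref{lem:perron} and \ref{lem:embedding}, $\Psi$ is well defined and continuous. As in \cite{FG, Luo}, we construct a section of $\Psi$ from barycentric weights.

\begin{lemma}\label{lem:section}
There is a continuous map $\sigma:X(S,T)\to W$ such that $\Psi\circ\sigma$ is the identity.
\end{lemma}

\begin{proof}
Let $p\in X(S,T)$. For the chosen lift $i$ of each vertex of $T$, put $x_i=p_i\in\{\ell=1\}$, and extend $x$ equivariantly. At each chosen lift $i$, let $m_{ij}$ be the mean value coordinates \cite{FloaterMean} of $p_i$ with respect to its neighbors. They are positive, have sum one, depend continuously on $p$, and satisfy $p_i=\sum_j m_{ij}p_j$. Set $w_{ij}=m_{ij}/\ell(x_j)$. This defines a weight $w=\sigma(p)$, since each directed edge of $T$ has exactly one lift starting at a chosen lift of a vertex. The equation $(A_wx)_i=x_i$ holds at the chosen lifts, and hence everywhere by equivariance. By Lemma \ref{lem:perron}, $\Psi(w)=p$.
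\end{proof}

Lemmas \ref{lem:perron}, \ref{lem:embedding}, and \ref{lem:section} prove Theorem \ref{thm:tutte}. They also show that $t\mapsto\Psi((1-t)\sigma(p)+t\sigma(q))$ is a morph between any two geodesic triangulations $p$ and $q$.

To determine the homeomorphism type we use a theorem of Stallings \cite{Stallings}: a product of two contractible PL manifolds without boundary, each of positive dimension and of total dimension at least five, is homeomorphic to a Euclidean space. The idea of moving one vertex inside the kernel of its link is also used in \cite{LRWZ}.

\begin{theorem}\label{thm:cell}
If $S$ is convex of genus at least two, then $X(S,T)$ is homeomorphic to $\R^{2n}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:section}, $X=X(S,T)$ is non-empty and is a retract of the convex set $W$. So $X$ is contractible.

Let $X'\subset\Omega^{n-1}$ be the open set obtained from $X$ by forgetting one vertex $i$. Since $T$ is simplicial, no neighbor of a lift of $i$ is another lift of $i$. By Lemma \ref{lem:orientation}, the fiber of $X$ over $y\in X'$ is therefore the open kernel of the link of $i$. It is a bounded open convex polygon
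$$\{q\in\R^2: L_a(y,q)>0\text{ for all }a\},$$
where $a$ runs over the faces at $i$, and the signed area $L_a$ is continuous in $(y,q)$ and affine in $q$. A partition of unity gives a continuous choice $s(y)$ of a point in each fiber. The function
$$g(y,u)=\max_a\Big(1-\frac{L_a(y,s(y)+u)}{L_a(y,s(y))}\Big)$$
is continuous, positively homogeneous in $u$, and positive for $u\neq0$. The fiber consists of the points $s(y)+u$ with $g(y,u)<1$. Hence
$$(y,s(y)+u)\mapsto\Big(y,\frac{u}{1-g(y,u)}\Big)$$
is a homeomorphism from $X$ to $X'\times\R^2$. So $X'$ is a contractible open subset of $\R^{2n-2}$, and Stallings' theorem applies.
\end{proof}

\section{Spaces of Geodesic Triangulations with non-trivial Topology}

Until Section \ref{sec:hopf}, $S$ is a non-convex projective surface of genus at least two, decomposed as in Theorem \ref{thm:choi}.

\subsection{The building block}
A \textit{strip} is a lift to $\tilde S$ of one of the $\pi$-annuli. It is a copy of $\mathbf H$, and it separates $\tilde S$. Different strips have disjoint interiors. The following observation is familiar from the theory of affine surfaces, where cylinders of angle $\pi$ obstruct triangulations with prescribed vertices; see \cite{Tahar}.

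\begin{lemma}\label{lem:trap}
A path made of segments that crosses a strip from one boundary line to the other has a vertex in the interior of the strip.
\end{lemma}

\begin{proof}
Otherwise a single segment in $\mathbf H$ joins the positive $x$-axis to the negative $x$-axis. Such a segment passes through the origin, which is not in $\mathbf H$.
\end{proof}

The maps $(x,y)\mapsto(\alpha^tx,\beta^ty)$ define a circle action on each $\pi$-annulus, whose orbits foliate it by closed curves. The positive $y$-axis gives one of these orbits. It is a closed geodesic, which we call the \textit{wall} of the $\pi$-annulus. We also call its lifts walls.

We will need these objects in homogeneous coordinates. Let $b$ be a boundary line of a strip, and let $x_1,x_2,x_3$ be the coordinates dual to an eigenbasis $e_1,e_2,e_3$ of its holonomy. Choose the signs so that $b=\{x_2=0,\ x_1,x_3>0\}$ and the strip leaves $b$ on the side $x_2>0$. The origin of $\mathbf H$ is $[e_1]$ or $[e_3]$. In both cases, the part of the strip between $b$ and the wall is the open octant $\{x_1,x_2,x_3>0\}$. The points of the wall are positive combinations of $e_2$ and one of $e_1,e_3$. The orbits in the octant are the curves
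\begin{equation}\label{eq:orbit}
x_2=c\,x_1^{a}x_3^{1-a},\qquad c>0,
\end{equation}
where $a\in(0,1)$ is defined by $\lambda_2=\lambda_1^a\lambda_3^{1-a}$.

\subsection{The main idea of the construction}
By Lemma \ref{lem:trap}, a closed curve that must cross $m$ strips in each period needs at least $m$ vertices. If a cycle of $T$ in this homotopy class has fewer, then $X(S,T)$ is empty. If it has exactly $m$, then every strip needs its vertex at all times, and no vertex can leave its strip. We will arrange parallel cycles of this kind so that $T$ can be drawn with different assignments of vertices to strips. These drawings lie in different components.

The main work is to show that $m$ vertices are enough, and that the resulting polygon can be taken to be simple.

\begin{definition}
A simple closed polygon $\mathcal P$ in $S$ with $m$ vertices is \textit{tight} if the following holds. Let $(v_i)_{i\in\Z}$ be the vertices of a lift of $\mathcal P$, and let $g$ be the deck transformation with $gv_i=v_{i+m}$. Then the $v_i$ lie in the interiors of distinct strips $\Sigma_i$, and every bi-infinite path in $\tilde S$ that is periodic under $g$ crosses every $\Sigma_i$.
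\end{definition}

\begin{lemma}\label{lem:lock}
Let $\mathcal P$ be tight with $m$ vertices, and let $c$ be a cycle of $T$ homotopic to $\mathcal P$. If $c$ has fewer than $m$ vertices, then $X(S,T)$ is empty. Suppose that $c$ has exactly $m$ vertices, and let $v$ be a vertex of its $g$-invariant lift. Then every $\tau\in X(S,T)$ places $v$ in the interior of some $\Sigma_i$, and the index $i$ is a locally constant function of $\tau$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:trap}, the image of the lifted cycle has a vertex in the interior of each $\Sigma_i$. These interiors are disjoint and form $m$ orbits under $g$. So there are at least $m$ orbits of vertices. If there are exactly $m$, all of them are accounted for. The position of $v$ is a continuous function of $\tau$, and the interiors of the strips are disjoint open sets.
\end{proof}

\subsection{Tight polygons}
We use two kinds of closed regions in $\tilde S$.
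\begin{itemize}
\item[(a)] A lift $D$ of a convex piece, together with the adjacent halves of the strips along its boundary. This region is bounded by walls.
\item[(b)] For two adjacent strips, the region between the wall of the second strip and an orbit \eqref{eq:orbit} in the adjacent half of the first strip.
\end{itemize}

\begin{lemma}\label{lem:straighten}
In a region of either kind, any two points on different boundary lines are joined by a segment whose interior lies in the interior of the region. Disjoint arcs, each joining two different boundary lines, remain disjoint when they are replaced by these segments.
\end{lemma}

\begin{proof}
In case (a), let $b$ and $b'$ be distinct boundary lines of $D$, and let $u$ and $u'$ be points on the walls behind them. Use the coordinates above for $b$, and primed coordinates for $b'$. Then $x_2\leq0$ and $x_2'\leq 0$ on $D$. Set
$$O=\{x_1>0,\ x_2<0,\ x_3>0\},\qquad O'=\{x'_1>0,\ x'_2<0,\ x'_3>0\}.$$
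Apply Theorem \ref{thm:convexfacts} to the double of the convex piece. The lines $x_1=0$ and $x_3=0$ touch its domain only at the endpoints of $b$, and the closures of $b$ and $b'$ are disjoint. Hence $e_1',e_3'\in O$, and in the same way $e_1,e_3\in O'$.

Let $\phi$ be one of the functions $x_1$, $-x_2$, $x_3$. It vanishes at some $e\in\{e_1,e_3\}$. Since $e\in O'$, we can write $e=c_1e_1'-c_2e_2'+c_3e_3'$ with $c_1,c_2,c_3>0$. Then
$$c_2\,\phi(e_2')=c_1\phi(e_1')+c_3\phi(e_3')>0 .$$
So $e_2'\in O$, and therefore $u'\in O$. By symmetry, $u\in O'$.

It follows that the segment from $u$ to $u'$ runs through the open octant behind $b$ until it meets $b$ at a point $q$. Likewise, its final part runs from a point $q'\in b'$ through the open octant behind $b'$. The point $q$ comes before $q'$, because $q\in O'$. The part between them lies in the convex set $D$.

In case (b), the interior of the region develops onto the set
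$$\{x_1,x_3>0,\ h>0\},\qquad h=c\,x_1^ax_3^{1-a}-x_2 .$$
The function $h$ is concave on $\{x_1,x_3\geq0\}$. It vanishes at a point $u$ of the orbit, and it is positive at a point $u'$ of the second wall, where $x_2<0$. So $h>0$ on the open segment from $u$ to $u'$. Also $x_1,x_3>0$ there, since this holds at $u$.

For the last assertion, note that both regions are simply connected. The parity of the number of crossings of two proper arcs therefore depends only on their endpoints. Two of our segments with four distinct endpoints cannot overlap, since each meets the boundary only at its ends. So they meet at most once, and transversally. If the original arcs are disjoint, the parity is even, and the segments do not meet.
\end{proof}

\begin{proposition}\label{prop:tight}
The surface $S$ contains tight polygons with arbitrarily many vertices.
\end{proposition}

\begin{proof}
The walls in $S$ are disjoint essential simple closed curves, and there is at least one. Choose a simple closed curve $\delta$ that meets them transversally and without bigons, in $m$ points. The number $m$ can be made arbitrarily large. Each arc of a lift of $\delta$ between consecutive intersection points joins two different walls.

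First replace all arcs in regions of kind (a) by segments. By Lemma \ref{lem:straighten}, applied to all lifts at once, the curve remains simple.

Next consider a maximal chain $A_1,\dots,A_k$ of $\pi$-annuli, with walls $w_1,\dots,w_k$. We straighten the arcs between $w_j$ and $w_{j+1}$ for $j=1,\dots,k-1$ in turn. At step $j$, the arcs arriving at $w_j$ from the other side are already disjoint segments transverse to $w_j$. Prolong them slightly beyond $w_j$, so that they remain disjoint and end on a common orbit $w_j^+$ close to $w_j$. After an isotopy in the annulus between $w_j$ and $w_{j+1}$, the curve follows these prolongations and then runs from $w_j^+$ to $w_{j+1}$. The latter arcs lift to regions of kind (b), and we replace them by segments. The curve remains simple by Lemma \ref{lem:straighten}.

After treating all chains, we obtain a simple polygon $\mathcal P$ homotopic to $\delta$. It has one vertex for each of the $m$ intersection points, and this vertex lies in the interior of the corresponding $\pi$-annulus.

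Because there are no bigons, a lift of $\delta$ crosses a sequence of distinct walls $\tilde w_i$, and $\tilde w_i$ separates the earlier ones from the later ones. Let $\Sigma_i$ be the strip containing $\tilde w_i$. It also separates the earlier walls from the later ones. The walls are locally finite, so each point of $\tilde S$ lies between $\tilde w_{-N}$ and $\tilde w_N$ for some $N$. Since $g\tilde w_i=\tilde w_{i+m}$, every $g$-periodic path crosses every $\Sigma_i$. Thus $\mathcal P$ is tight.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Theorem \ref{thm:cell} shows that (1) implies (4), and (4) implies (2) and (3). Assume that $S$ is not convex, and fix a tight polygon $\mathcal P$ with $m\geq4$ vertices.

There is a triangulation $T$ of $S$ containing a cycle of length three homotopic to $\mathcal P$. By Lemma \ref{lem:lock}, $X(S,T)$ is empty. So (2) fails.

Given $r\geq2$, we now construct a triangulation for which $X(S,T)$ has at least $r$ components. Through each vertex $v_i$ of $\mathcal P$, draw a short segment that locally separates the two edges at $v_i$ and is transverse to both. Mark points $v_{0,i},\dots,v_{r,i}$ on it, ordered from the left of $\mathcal P$ to the right. If these segments are short enough, they stay in the interiors of the $\pi$-annuli, and the quadrilaterals
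$$v_{j-1,i}\,v_{j-1,i+1}\,v_{j,i+1}\,v_{j,i},\qquad 1\leq j\leq r,\quad i\in\Z/m,$$
are strictly convex and tile an embedded annulus $Z$. Identify $Z$ with $(\R/m\Z)\times[0,r]$, so that $v_{j,i}$ corresponds to $(i,j)$ and the quadrilaterals correspond to the unit squares.

Let $T_Z$ be the triangulated annulus with vertices $\langle j,i\rangle$, for $0\leq j\leq r$ and $i\in\Z/m$, and with faces
\begin{equation}\label{eq:band}
\langle j-1,i\rangle\langle j-1,i+1\rangle\langle j,i\rangle
\quad\text{and}\quad
\langle j,i\rangle\langle j-1,i+1\rangle\langle j,i+1\rangle .
\end{equation}
For $1\leq s\leq r$, define $\tau_s$ by
$$\tau_s\langle j,i\rangle=\begin{cases}v_{j,i},& j<s,\\ v_{j,i+1},& j\geq s.\end{cases}$$
Each $\tau_s$ is a geodesic triangulation of $Z$. It cuts the quadrilaterals of the $s$-th row along one diagonal, and all other quadrilaterals along the other diagonal. The maps $\tau_s$ agree on the boundary. They are isotopic relative to the boundary, because each is modeled on a shear $(x,y)\mapsto(x+\varphi_s(y),y)$ with $\varphi_s(0)=0$ and $\varphi_s(r)=1$.

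We extend these triangulations over the rest of $S$ without subdividing $\partial Z$. Attach a thin triangle to the outside of each boundary edge of $Z$, and let $Z^+$ be the union of $Z$ and these triangles. Cut the closure of $S\setminus Z^+$ into small polygonal disks, each lying in a chart. Triangulate these disks, and subdivide barycentrically until the triangulation is simplicial and no edge outside $Z^+$ joins two vertices of $\partial Z^+$. Finally, cone each thin triangle from an interior point to the vertices on its boundary. Together with $\tau_1$, this gives a simplicial triangulation $T$ of $S$. Each $\tau_s$, extended by the identity outside $Z$, belongs to $X(S,T)$.

For each $j$, the vertices $\langle j,i\rangle$ form a cycle of length $m$ homotopic to $\mathcal P$. The isotopies above show that the lift of $\tau_s$ places $\langle j,0\rangle$ in $\Sigma_0$ if $j<s$, and in $\Sigma_1$ if $j\geq s$. By Lemma \ref{lem:lock}, the triangulations $\tau_1,\dots,\tau_r$ lie in different components. So (3) fails, and the number of components is unbounded. \qed

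\subsection{Hopf tori}\label{sec:hopf}
On a Hopf torus, a triangle around the origin can turn relative to the next one, but turning costs area. We use this to build $n+1$ mechanisms, any $n$ of which can be halfway through a turn at the same time, while all $n+1$ cannot. Competition for a shared resource is also the principle behind the polygons in \cite{Luo}.

Identify $\R^2$ with $\C$, and put $\omega=e^{2\pi\mathrm{i}/3}$. Let $\Delta=p_0p_1p_2$ be a positively oriented triangle, and let $\Delta'=q_0q_1q_2$ be a positively oriented triangle in its interior. We call $(\Delta,\Delta')$ a \textit{band} if the triangles $p_kp_{k+1}q_k$ and $q_kp_{k+1}q_{k+1}$ are positively oriented for all $k\in\Z/3$. These six triangles then tile the region between $\Delta$ and $\Delta'$, in the pattern \eqref{eq:band}. Normalize by an affine map so that $p_k=\omega^k$, and set
$$a=\frac13\sum_{k}q_k\omega^{-k},\qquad f(\Delta,\Delta')=\Imag\big(a\,e^{-\pi\mathrm{i}/3}\big).$$
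The function $f$ is continuous and invariant under orientation-preserving affine maps.

\begin{lemma}\label{lem:barrier}
If $(\Delta,\Delta')$ is a band with $f(\Delta,\Delta')=0$, then the area of $\Delta'$ is at most one quarter of the area of $\Delta$.
\end{lemma}

\begin{proof}
Write $a=te^{\pi\mathrm{i}/3}$ with $t$ real. The points $q_k\omega^{-k}$ lie in $\Delta$, so $a\in\Delta$, and hence $t\leq1/2$. Adding the doubled areas of the three triangles $q_kp_{k+1}q_{k+1}$ gives
$$0<\sum_k\Imag\Big(\overline{(\omega^{k+1}-q_k)}\,(q_{k+1}-q_k)\Big)=3\Imag\big(a(1-\bar\omega)\big)-2\operatorname{Area}(\Delta').$$
Since $1-\bar\omega=\sqrt3\,e^{\pi\mathrm{i}/6}$, we have $\Imag(a(1-\bar\omega))=\sqrt3\,t$, so $t>0$. The affine map with $p_k\mapsto q_k$ has the form $z\mapsto az+b\bar z+c$. Its determinant is $|a|^2-|b|^2\leq t^2\leq1/4$.
\end{proof}

For $\theta\in J=[0,2\pi/3]$, let $\kappa(\theta)=2\cos(\theta-\pi/3)$. Then $1\leq\kappa\leq2$. The value $1$ is taken at the endpoints of $J$, and the value $2$ only at $\theta=\pi/3$.

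\begin{lemma}\label{lem:band}
Let $\Delta$ have vertices $1,\omega,\omega^2$, and let $a=\rho e^{\mathrm{i}\theta}$ with $\theta\in J$ and $0<\rho<1/\kappa(\theta)$. Then $(\Delta,a\Delta)$ is a band, and $f(\Delta,a\Delta)=\rho\sin(\theta-\pi/3)$.
\end{lemma}

\begin{proof}
The point $e^{\mathrm{i}\theta}/\kappa(\theta)$ lies on the edge from $1$ to $\omega$. So $a$ is interior to $\Delta$, and the triangle $(1,\omega,a)$ is positively oriented. The doubled area of $(a,\omega,a\omega)$ is $\frac{\sqrt3}{2}\rho(\kappa(\theta)-\rho)$, which is positive. The other four triangles are rotations of these two. The formula for $f$ follows from the definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hopf}]
Put $r=3n+5$ and $\Theta=(n+2)\pi$, so that $\mu=|\mu|e^{\mathrm{i}\Theta}$. We first construct a family of triangulations parametrized by the $n$-sphere $\partial(J^{n+1})$.

Let $(\theta_0,\dots,\theta_n)\in\partial(J^{n+1})$, and set $t=\Theta-\sum_{j=0}^n\theta_j\in[0,\Theta]$. For $k=1,\dots,2n+4$, let $\theta_{n+k}$ be the point of $J$ nearest to $t-2\pi(k-1)/3$. These angles depend continuously on the parameter. Their sum is $t$, and at most one of them is interior to $J$. Thus $\sum_{j=0}^{r-1}\theta_j=\Theta$.

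Among $\theta_0,\dots,\theta_n$, at most $n$ are interior to $J$. Hence $\prod_{j=0}^{r-1}\kappa(\theta_j)\leq2^{n+1}$. Equality would require $n+1$ of the angles to equal $\pi/3$ and all the others to be endpoints of $J$. This would give $\Theta\equiv(n+1)\pi/3$ modulo $2\pi/3$, whereas $\Theta\equiv n\pi/3$. So the inequality is strict, and
$$s=\Big(|\mu|\prod_{j=0}^{r-1}\kappa(\theta_j)\Big)^{1/r}<1 .$$
Set $a_j=se^{\mathrm{i}\theta_j}/\kappa(\theta_j)$, so that $a_0\cdots a_{r-1}=\mu$. Let $\Delta_0$ have vertices $1,\omega,\omega^2$, and define $\Delta_{j+1}=a_j\Delta_j$ for $j\in\Z$, with the index of $a_j$ read modulo $r$. By Lemma \ref{lem:band}, each pair $(\Delta_j,\Delta_{j+1})$ is a band. These bands triangulate $\C\setminus\{0\}$, and $\Delta_{j+r}=\mu\Delta_j$. The quotient is a simplicial geodesic triangulation of $H_\mu$ with $3r=9n+15$ vertices of degree six. Let $T$ be one member of this family. Since the parameter space is connected, we obtain a continuous map
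$$\Phi:\partial(J^{n+1})\to X(H_\mu,T).$$

Now let $\tau$ be any element of $X(H_\mu,T)$. Its lift to $\C\setminus\{0\}$ is unique up to multiplication by a power of $\mu$. It consists of nested triangles $\Delta_j$ around the origin, with $\Delta_{j+r}=\mu\Delta_j$, and each pair $(\Delta_j,\Delta_{j+1})$ is a band. So
$$F(\tau)=\big(f(\Delta_0,\Delta_1),\dots,f(\Delta_n,\Delta_{n+1})\big)\in\R^{n+1}$$
is well defined and continuous. If $F(\tau)=0$, then Lemma \ref{lem:barrier} gives
$$\mu^2=\frac{\operatorname{Area}(\Delta_r)}{\operatorname{Area}(\Delta_0)}<\frac{\operatorname{Area}(\Delta_{n+1})}{\operatorname{Area}(\Delta_0)}\leq4^{-n-1}=\mu^2,$$
which is impossible. Hence $F$ maps $X(H_\mu,T)$ to $\R^{n+1}\setminus\{0\}$.

By Lemma \ref{lem:band}, the $j$-th coordinate of $F\circ\Phi$ has the same sign as $\theta_j-\pi/3$. So $F\circ\Phi$ is linearly homotopic in $\R^{n+1}\setminus\{0\}$ to the inclusion of the boundary of a cube centered at the origin. Therefore $\Phi$ represents a non-trivial element of $\pi_n(X(H_\mu,T))$.
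\end{proof}

\section{Further Work}

Theorem \ref{thm:main} does not describe the individual components of $X(S,T)$ when $S$ is not convex. The obstruction in Lemma \ref{lem:lock} only records which strip contains a vertex. We do not know whether, in genus at least two, every component is contractible.

The classification in genus one is also incomplete. Our proof of Lemma \ref{lem:perron} uses strict convexity, which fails for convex tori. Flat tori satisfy the conjecture of \cite{CHHS}, while Theorem \ref{thm:hopf} shows that its analogue fails for some Hopf tori. It is natural to ask whether convexity is again the dividing line, and whether a single Hopf torus has spaces of geodesic triangulations with non-trivial homotopy groups in every degree.

\begin{thebibliography}{99}

\bibitem{Birkhoff} G. Birkhoff, \emph{Linear transformations with invariant cones}, Amer. Math. Monthly \textbf{74} (1967), 274--276.

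\bibitem{BCH} E. D. Bloch, R. Connelly, and D. W. Henderson, \emph{The space of simplexwise linear homeomorphisms of a convex 2-disk}, Topology \textbf{23} (1984), 161--175.

\bibitem{Cairns} S. S. Cairns, \emph{Isotopic deformations of geodesic complexes on the 2-sphere and on the plane}, Ann. of Math. \textbf{45} (1944), 207--217.

\bibitem{Cerf} J. Cerf, \emph{A proof of Cairns' conjecture about geodesic triangulations of the 2-sphere}, arXiv:2609.10586.

\bibitem{Choi} S. Choi, \emph{Convex decompositions of real projective surfaces. I, II}, J. Differential Geom. \textbf{40} (1994), 165--208 and 239--283.

\bibitem{CG} S. Choi and W. M. Goldman, \emph{The classification of real projective structures on compact surfaces}, Bull. Amer. Math. Soc. \textbf{34} (1997), 161--171.

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Comment rendre g\'eod\'esique une triangulation d'une surface?}, Enseign. Math. \textbf{37} (1991), 201--212.

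\bibitem{CHHS} R. Connelly, D. W. Henderson, C. W. Ho, and M. Starbird, \emph{On the problems related to linear homeomorphisms, embeddings, and isotopies}, Continua, decompositions, manifolds, Univ. Texas Press, 1983, pp. 229--239.

\bibitem{EE} C. J. Earle and J. Eells, \emph{A fibre bundle description of Teichm\"uller theory}, J. Differential Geom. \textbf{3} (1969), 19--43.

\bibitem{EL} J. Erickson and P. Lin, \emph{Planar and toroidal morphs made easier}, J. Graph Algorithms Appl. \textbf{27} (2023).

\bibitem{FloaterMean} M. S. Floater, \emph{Mean value coordinates}, Comput. Aided Geom. Design \textbf{20} (2003), 19--27.

\bibitem{FloaterOne} M. S. Floater, \emph{One-to-one piecewise linear mappings over triangulations}, Math. Comp. \textbf{72} (2003), 685--696.

\bibitem{FG} M. S. Floater and C. Gotsman, \emph{How to morph tilings injectively}, J. Comput. Appl. Math. \textbf{101} (1999), 117--129.

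\bibitem{GLM} J. Gaster, B. Loustau, and L. Monsaingeon, \emph{Computing discrete equivariant harmonic maps}, arXiv:1810.11932.

\bibitem{Goldman} W. M. Goldman, \emph{Convex real projective structures on compact surfaces}, J. Differential Geom. \textbf{31} (1990), 791--845.

\bibitem{HS} J. Hass and P. Scott, \emph{Simplicial energy and simplicial harmonic maps}, Asian J. Math. \textbf{19} (2015), 593--636.

\bibitem{KS} P. Kelly and E. G. Straus, \emph{Curvature in Hilbert geometries}, Pacific J. Math. \textbf{8} (1958), 119--125.

\bibitem{Lovasz} L. Lov\'asz, \emph{Steinitz representations of polyhedra and the Colin de Verdi\`ere number}, J. Combin. Theory Ser. B \textbf{82} (2001), 223--236.

\bibitem{Luo} Y. Luo, \emph{Spaces of geodesic triangulations of surfaces}, Discrete Comput. Geom. \textbf{68} (2022), 709--727.

\bibitem{LL} Yanwen Luo and Yuan Luo, \emph{Morphing graphs on hyperbolic surfaces}, arXiv:2607.21469.

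\bibitem{LRWZ} Y. Luo, Z. Rao, T. Wu, and X. Zhu, \emph{Spaces of geodesic triangulations are cells}, arXiv:2204.10833.

\bibitem{LWZ} Y. Luo, T. Wu, and X. Zhu, \emph{The deformation space of geodesic triangulations and generalized Tutte's embedding theorem}, Geom. Topol. \textbf{27} (2023).

\bibitem{LWZtorus} Y. Luo, T. Wu, and X. Zhu, \emph{The deformation spaces of geodesic triangulations of flat tori}, Algebr. Geom. Topol. \textbf{24} (2024).

\bibitem{Stallings} J. Stallings, \emph{The piecewise-linear structure of Euclidean space}, Proc. Cambridge Philos. Soc. \textbf{58} (1962), 481--488.

\bibitem{Tahar} G. Tahar, \emph{Triangulations of branched affine surfaces}, arXiv:1912.00149.

\bibitem{Tutte} W. T. Tutte, \emph{How to draw a graph}, Proc. London Math. Soc. \textbf{13} (1963), 743--767.

\end{thebibliography}

\end{document}
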